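\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{cors}[dfs]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\T}{\mathrm{T}}

\title{Comparison theory and general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toms's theorem that a unital simple direct limit of recursive subhomogeneous C$^*$-algebras with slow dimension growth has strict comparison of positive elements. We also recover his bound on the radius of comparison of a recursive subhomogeneous algebra, with the same constant. Both results follow from the fact that, when the rank of $b$ sufficiently exceeds that of $a$, the elements $v$ for which $v^*bv+(\epsilon-a)_+$ is invertible form a dense set. Since invertibility is an open condition, this can be checked locally, where it is a dimension count. No theory of vector bundles is used.
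\end{abstract}

\maketitle

\section{Introduction}

Positive matrices are compared by their ranks. Blackadar asked how much of this survives in a simple C$^*$-algebra, where traces take over the role of rank \cite{Bl}. The answer for direct limits of subhomogeneous algebras depends on how fast the dimensions of the spectra grow relative to the matrix sizes. Villadsen showed that comparison can fail when the growth is fast \cite{V}, and Toms proved that it holds when the growth is slow \cite[Theorem 1.1]{To2}. In this article we give an elementary proof of Toms's theorem, in the following form.

\begin{thms}\label{master}
Let $(A_i,\phi_i)$ be a direct sequence of recursive subhomogeneous C$^*$-algebras with slow dimension growth whose limit $A$ is unital. If $a,b\in\M_\infty(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for every tracial state $\tau$ on $A$, then $a\precsim b$. In particular, if $A$ is simple, then $A$ has strict comparison of positive elements.
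\end{thms}

\noindent
The algebras need not be separable, and the connecting maps need not be injective or unital.

The difficulty lies in a statement about a single recursive subhomogeneous (RSH) algebra \cite[Theorem 4.6]{To2}: if $d(x)$ denotes the dimension of the base space containing $x$, then
\begin{equation}\label{gap}
\rank a(x)+\frac{d(x)-1}{2}\leq\rank b(x)\ \text{ for all } x\quad\Longrightarrow\quad a\precsim b.
\end{equation}
We know of two earlier proofs of (\ref{gap}). Toms, building on \cite{To1}, approximates $a$ and $b$ by well-supported elements and constructs partial isometries by induction over their rank strata. He then completes these to unitaries in larger matrix algebras, and tracks the resulting errors through the pullbacks which define the algebra. Robert and Tikuisis \cite{RT} work with rank-ordered families of projections, and reach the stronger conclusion that one Hilbert module embeds in the other. Both proofs repeatedly apply the theorem on extending embeddings of vector bundles from a closed subset \cite[Proposition 4.2]{P1}.

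When the dimensions are bounded there is another route to Theorem \ref{master} for simple separable algebras, through $\mathcal{Z}$-stability \cite{W1,R2}. Under slow dimension growth the known argument runs the other way: strict comparison is an input to the proof of $\mathcal{Z}$-stability \cite{To3,W2,Th2}.

Our proof of (\ref{gap}) starts by changing the problem. The element $e=(\epsilon-a)_+$ is orthogonal to $(a-\epsilon)_+$, so
\[
v^*bv+e\ \text{ is invertible}\quad\Longrightarrow\quad(a-\epsilon)_+\precsim b.
\]
We show that the left-hand side holds for a \emph{dense} set of $v$. This stronger statement is easier to prove. Invertibility over a compact set is an open condition on $v$, and finitely many dense open sets have dense intersection, so local solutions never have to be patched together. Invertibility is also preserved by the clutching maps of an RSH algebra, so nothing has to be constructed along the boundaries. What remains is to perturb a function with values in rectangular matrices so that it is everywhere injective. Apart from three basic facts about Cuntz subequivalence (Proposition \ref{basics}), the proof uses only textbook analysis and the definition of covering dimension.

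Several of the ingredients have a history. The perturbation result (Lemma \ref{genpos}) is classical general position; it amounts to the upper bound in the computation of the stable rank of $\M_n(\C(X))$ \cite{Ri}. The density statement (Proposition \ref{dense}) is in the spirit of Serre's splitting theorem and Bass's stable range theorem \cite{Ba}. R{\o}rdam and Winter used $(\epsilon-a)_+$ as an approximate complement of $a$ in \cite{RW}. Intersections of dense open sets are a standard means of localisation, used for instance by Thiel to compute the generator rank of subhomogeneous algebras \cite{Th1}. The passage to the limit is the usual compactness argument for traces (compare \cite{P2,To1}, and see \cite[Section 3]{BRTTW} for a general result not requiring simplicity). What we believe to be new is the reduction of (\ref{gap}) to the density statement, and the direct proof of the latter.

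Section 2 fixes notation and recalls some standard facts. Section 3 proves the density statement near a point, and Section 4 proves it globally and deduces (\ref{gap}). The bound on the radius of comparison and Theorem \ref{master} are obtained in Section 5.

\section{Preliminaries}

\subsection{Cuntz subequivalence}
Let $A$ be a C$^*$-algebra and let $\M_\infty(A)=\bigcup_n\M_n(A)$. For $a,b\in\M_\infty(A)_+$, write $a\precsim b$ if $v_n^*bv_n\to a$ for some sequence $(v_n)$ in $\M_\infty(A)$. This relation is transitive and is preserved by $*$-homomorphisms. The positive part of a self-adjoint element $y$ is denoted by $y_+$.

\begin{props}[R{\o}rdam, {\cite[Section 2]{R1}}]\label{basics}
Let $a$ and $b$ be positive elements of a C$^*$-algebra.
\begin{enumerate}
\item[(i)] If $a\leq b$, then $a\precsim b$.
\item[(ii)] If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+\precsim b$.
\item[(iii)] If $(a-\epsilon)_+\precsim b$ for every $\epsilon>0$, then $a\precsim b$.
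\end{enumerate}
\end{props}

\subsection{Traces and strict comparison}
Let $A$ be unital, with tracial state space $\T(A)$. Traces are extended to $\M_\infty(A)$ using the unnormalised matrix trace $\Tr$, and we put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\in\M_\infty(A)_+$. One says that $A$ has \emph{strict comparison of positive elements} if $a\precsim b$ whenever $d_\tau(a)<d_\tau(b)$ for every normalised 2-quasitrace $\tau$. Tracial states are among these, so the last assertion of Theorem \ref{master} follows from the first.

For $t>0$ and $\lambda\geq0$, set $f_t(\lambda)=\min\{1,(\lambda-t)_+/t\}$. By monotone convergence, $\tau(f_t(a))$ increases to $d_\tau(a)$ as $t$ decreases to $0$. For a positive scalar matrix $c$ we have
\begin{equation}\label{ranktrace}
\rank(c-2t)_+\leq\Tr f_t(c)\leq\rank(c-t)_+.
\end{equation}

\subsection{Traces on a direct limit}
For a direct sequence $(B_i,\phi_i)$ with limit $B$, we write $\phi_{i,j}:B_i\to B_j$ and $\phi_{i,\infty}:B_i\to B$ for the canonical maps. The next lemma is well known.

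\begin{lms}\label{traces}
Suppose that the $B_i$ and the $\phi_i$ are unital. Let $y\in B_i$ be self-adjoint, with $\tau(\phi_{i,\infty}(y))>\delta$ for every $\tau\in\T(B)$. Then, for all large $j$, we have $\sigma(\phi_{i,j}(y))>\delta$ for every $\sigma\in\T(B_j)$.
\end{lms}

\begin{proof}
Otherwise there are an infinite set $J$ of indices and $\sigma_j\in\T(B_j)$, $j\in J$, with $\sigma_j(\phi_{i,j}(y))\leq\delta$. Fix a free ultrafilter $\omega$ on $J$, and set
\[
\tau(\phi_{k,\infty}(z))=\lim_{j\to\omega}\sigma_j(\phi_{k,j}(z)),\qquad z\in B_k.
\]
Since $\|\phi_{k,j}(z)\|\to\|\phi_{k,\infty}(z)\|$, this functional is well defined and contractive. It is unital and tracial, so it extends to an element of $\T(B)$. But $\tau(\phi_{i,\infty}(y))\leq\delta$, a contradiction.
\end{proof}

\section{A local density result in $\M_n(\C(X))$}

This section is devoted to the following lemma, whose hypothesis concerns only one point.

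\begin{lms}\label{local}
Let $X$ be a compact Hausdorff space of covering dimension $d$, let $b,e\in\M_n(\C(X))$ be positive, and let $x_0\in X$. Suppose that either $e(x_0)$ is invertible or
\[
\dim\ker e(x_0)+\frac{d-1}{2}\leq\rank b(x_0).
\]
Then $x_0$ has a neighbourhood $U$ such that, for every compact $K\subseteq U$, the set
\[
\{v\in\M_n(\C(K)) \mid v^*bv+e\text{ is invertible at every point of }K\}
\]
is dense in $\M_n(\C(K))$.
\end{lms}

We begin with the dimension count. Let $\M_{s,r}$ denote the complex $s\times r$ matrices, viewed as linear maps $\mathbb{C}^r\to\mathbb{C}^s$.

\begin{lms}\label{genpos}
Let $r,s\geq1$, and let $K$ be a compact Hausdorff space of covering dimension at most $d$, where $0\leq d\leq2(s-r)+1$. Then the functions which are injective at every point of $K$ are dense in $\C(K,\M_{s,r})$.
\end{lms}

\begin{proof}
Let $f\in\C(K,\M_{s,r})$ and $\epsilon>0$. Cover $K$ by finitely many nonempty open sets $U_i$, on each of which $f$ varies by less than $\epsilon$, in such a way that no point lies in more than $d+1$ of them. Choose points $x_i\in U_i$ and a subordinate partition of unity $(h_i)$, and put $g=\sum_ih_if(x_i)$. Then $\|f-g\|\leq\epsilon$, and $g(K)$ lies in a finite union of real affine subspaces of dimension at most $d$.

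Let $\Sigma\subseteq\M_{s,r}$ be the set of non-injective matrices. In such a matrix, some column is a linear combination of the other $r-1$. Taking those columns and the coefficients as parameters, we see that $\Sigma$ is a union of $r$ polynomial images of $\mathbb{C}^{(s+1)(r-1)}$. The set of differences $\Sigma-g(K)$ is therefore covered by finitely many polynomial images of real vector spaces of dimension at most
\[
2(s+1)(r-1)+d=2sr-2(s-r+1)+d<2sr.
\]
So it has Lebesgue measure zero in $\M_{s,r}\cong\mathbb{R}^{2sr}$, and we can choose a matrix $T\notin\Sigma-g(K)$ with $\|T\|<\epsilon$. The function $g+T$ avoids $\Sigma$ and is within $2\epsilon$ of $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
If $e(x_0)$ is invertible, let $U$ be the set on which $e$ is invertible; then every $v$ works. Otherwise put $r=\dim\ker e(x_0)\geq1$ and $s=\rank b(x_0)$. The hypothesis reads $d\leq2(s-r)+1$, so that $s\geq r$.

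Let $P\in\M_{n,r}$ and $Q\in\M_{n,s}$ be isometries onto the kernel of $e(x_0)$ and the range of $b(x_0)$, respectively. The continuous matrix functions
\[
E=e+PP^*\qquad\text{and}\qquad D=Q^*bQ
\]
are invertible at $x_0$, and hence on a neighbourhood $U$ of $x_0$. For compact $K\subseteq U$, define a bounded linear map
\[
\Phi:\M_n(\C(K))\to\C(K,\M_{s,r}),\qquad\Phi(v)=Q^*bvE^{-1}P.
\]
It is surjective, since $\Phi(QD^{-1}gP^*E)=g$, and therefore open. The preimage of a dense set under an open map is dense. Since $\dim K\leq d$, Lemma \ref{genpos} shows that the $v$ for which $\Phi(v)$ is everywhere injective are dense.

Fix such a $v$, and evaluate all functions at a point of $K$. If $(v^*bv+e)\xi=0$, then $bv\xi=0$ and $e\xi=0$ by positivity. The second equation gives $\xi=E^{-1}PP^*\xi$, and the first then gives $\Phi(v)P^*\xi=Q^*bv\xi=0$. Hence $P^*\xi=0$, and so $\xi=0$. Thus $v^*bv+e$ is invertible at every point of $K$.
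\end{proof}

\section{Comparison in recursive subhomogeneous C$^*$-algebras}

\subsection{Definitions and notation}
The following notion is due to Phillips \cite{P1}.

\begin{dfs}
A \emph{recursive subhomogeneous algebra} is a C$^*$-algebra $R=R_l$ obtained from $R_{-1}=0$ by successive pullbacks
\[
R_k=\{(y,f)\in R_{k-1}\oplus\M_{n(k)}(\C(X_k))\mid\psi_k(y)=f|_{X_k^{(0)}}\},\qquad0\leq k\leq l.
\]
Here $X_k$ is a compact Hausdorff space, $X_k^{(0)}\subseteq X_k$ is closed, $X_0^{(0)}=\emptyset$, and the clutching map $\psi_k:R_{k-1}\to\M_{n(k)}(\C(X_k^{(0)}))$ is a unital $*$-homomorphism.
\end{dfs}

An RSH algebra will always come with such a decomposition. Put $Z_k=X_0\sqcup\cdots\sqcup X_k$ and $Z_{-1}=\emptyset$. We regard elements of $R$ as matrix-valued functions on the \emph{total space} $Z_l$. For $x\in X_k$ we write $d(x)=\dim X_k$, and we call $x$ an \emph{interior point} if $x\notin X_k^{(0)}$. Each $\M_m(R)$ is an RSH algebra over the same spaces. We need two immediate consequences of the definition.

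\begin{enumerate}
\item[(R1)] \emph{If $y\in R$ is invertible at every point of $Z_{k-1}$, then it is invertible at every point of $X_k^{(0)}$. If it is invertible at every point of $Z_l$, then it is invertible in $R$.}

Indeed, each $R_j$ is a unital C$^*$-subalgebra of $\bigoplus_{i\leq j}\M_{n(i)}(\C(X_i))$, so invertibility in $R_j$ is pointwise invertibility on $Z_j$; and $\psi_k$ preserves invertibility.

\item[(R2)] \emph{If $K\subseteq X_k\setminus X_k^{(0)}$ is compact, then the restriction map $R\to\M_{n(k)}(\C(K))$ is surjective, and hence open.}

Indeed, by Tietze's theorem a continuous function on $K$ extends to a function $f$ on $X_k$ which vanishes on $X_k^{(0)}$, and then $(0,f)\in R_k$. By the same theorem, every map $R_j\to R_{j-1}$ is surjective.
\end{enumerate}

\subsection{Density and comparison}

\begin{props}\label{dense}
Let $R$ be an RSH algebra, and let $b,e\in R$ be positive. Suppose that, at each interior point $x$, either $e(x)$ is invertible or
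\[
\dim\ker e(x)+\frac{d(x)-1}{2}\leq\rank b(x).
\]
Then $\{v\in R\mid v^*bv+e\text{ is invertible}\}$ is dense in $R$.
\end{props}

\begin{proof}
For a compact subset $K$ of the total space, let $G(K)$ be the set of $v\in R$ such that $v^*bv+e$ is invertible at every point of $K$. This set is open in $R$. By (R1) it suffices to show that $G(Z_l)$ is dense. We have $G(Z_{-1})=R$, so by induction it is enough to show that any $v\in G(Z_{k-1})$ lies in the closure of $G(Z_k)$.

Every $x\in X_k$ has a compact neighbourhood $K$ in $X_k$ such that $G(K)$ either contains $v$ or is dense. For if $x\in X_k^{(0)}$, then $v^*bv+e$ is invertible at $x$ by (R1), hence near $x$, and the first alternative holds. If $x$ is an interior point, then Lemma \ref{local} and (R2) give the second alternative, with $K\subseteq X_k\setminus X_k^{(0)}$.

Cover $X_k$ by finitely many such neighbourhoods $K_1,\ldots,K_m$. Then
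\[
G(Z_k)=G(Z_{k-1})\cap G(K_1)\cap\cdots\cap G(K_m)
\]
is a finite intersection of open sets, each of which either contains $v$ or is dense. It therefore meets every neighbourhood of $v$.
\end{proof}

We can now prove (\ref{gap}). No rank gap is needed where $a$ vanishes, and this will let us handle non-unital connecting maps.

\begin{thms}[cf.\ Toms, {\cite[Theorem 4.6]{To2}}]\label{rshcomp}
Let $R$ be an RSH algebra, and let $a,b\in\M_\infty(R)_+$. Suppose that, at each interior point $x$, either $a(x)=0$ or
\[
\rank a(x)+\frac{d(x)-1}{2}\leq\rank b(x).
\]
Then $a\precsim b$.
\end{thms}

\begin{proof}
Replacing $R$ by some $\M_m(R)$, we may assume that $a,b\in R$. Let $\epsilon>0$ and put $e=(\epsilon1-a)_+$. The kernel of $e(x)$ is spanned by the eigenvectors of $a(x)$ with eigenvalue at least $\epsilon$. So $\dim\ker e(x)\leq\rank a(x)$, and in particular $e(x)$ is invertible if $a(x)=0$. Proposition \ref{dense} provides $v\in R$ and $\delta>0$ such that
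\[
\delta1\leq v^*bv+e.
\]
Multiply on both sides by $c=(a-\epsilon)_+^{1/2}$. Since $ce=0$, we obtain
\[
(a-\epsilon)_+\leq\delta^{-1}(vc)^*b(vc)\precsim b.
\]
The result follows from parts (i) and (iii) of Proposition \ref{basics}.
\end{proof}

\section{Applications}

\subsection{The radius of comparison}
The \emph{radius of comparison} $\mathrm{rc}(A)$ of a unital stably finite C$^*$-algebra $A$ is the infimum of the numbers $\rho>0$ with the following property: if $a,b\in\M_\infty(A)_+$ satisfy $d_\tau(a)+\rho<d_\tau(b)$ for every normalised 2-quasitrace $\tau$, then $a\precsim b$.

\begin{cors}[cf.\ Toms, {\cite[Theorem 5.1]{To2}}]
Every RSH algebra $R$ satisfies
\[
\mathrm{rc}(R)\leq\max_{0\leq k\leq l}\frac{(\dim X_k-1)_+}{2n(k)}.
\]
\end{cors}

\begin{proof}
Let $\rho$ exceed the right-hand side. For $x\in X_k$, the tracial state $\tau(y)=\Tr(y(x))/n(k)$ satisfies $d_\tau(a)=\rank a(x)/n(k)$. So the inequalities $d_\tau(a)+\rho<d_\tau(b)$ imply the hypothesis of Theorem \ref{rshcomp}.
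\end{proof}

\subsection{Strict comparison}
Let $(A_i,\phi_i)$ be a direct sequence of RSH algebras. Write $Y_j$ for the total space of $A_j$ and $d_j$ for its dimension function. The sequence has \emph{slow dimension growth} \cite[Definition 1.1]{P2} if, for each $i$, each projection $p\in\M_\infty(A_i)$ and each $N\in\mathbb{N}$, the following holds for all large $j$ and all $x\in Y_j$:
\[
\phi_{i,j}(p)(x)=0\qquad\text{or}\qquad\rank\phi_{i,j}(p)(x)\geq Nd_j(x).
\]

\begin{proof}[Proof of Theorem \ref{master}]
The hypotheses pass to matrix algebras, so we may assume that $a,b\in A$. The projections $\phi_{i,\infty}(1_{A_i})$ form an approximate unit for $A$, and so they are eventually equal to $1_A$. After discarding finitely many terms, we may assume that $\phi_{1,\infty}(1_{A_1})=1_A$. Put $p_j=\phi_{1,j}(1_{A_1})$ and $B_j=p_jA_jp_j$. The $B_j$ form a direct sequence with unital connecting maps and limit $A$.

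Fix $\epsilon>0$. For each $\tau\in\T(A)$ we have
\[
\tau(f_\epsilon(a))\leq d_\tau(a)<d_\tau(b)=\sup_{\delta>0}\tau(f_\delta(b)).
\]
Hence the open sets $\{\tau\mid\tau(f_\delta(b)-f_\epsilon(a))>2\delta\}$ cover $\T(A)$. They increase as $\delta$ decreases, so by compactness one of them is all of $\T(A)$; fix the corresponding $\delta>0$. By continuity of the functional calculus, there are $i$ and positive $a_i,b_i\in B_i$ whose images $a',b'\in A$ satisfy
\[
\|a-a'\|<\epsilon,\qquad\|b-b'\|<\delta,\qquad\tau(f_\delta(b')-f_\epsilon(a'))>\delta\quad\text{for all }\tau\in\T(A).
\]
Write $a_j=\phi_{i,j}(a_i)$ and $b_j=\phi_{i,j}(b_i)$. By Lemma \ref{traces} and slow dimension growth, we can choose $j\geq i$ so that
\begin{enumerate}
\item[(a)] $\sigma(f_\delta(b_j)-f_\epsilon(a_j))>\delta$ for every $\sigma\in\T(B_j)$, and
\item[(b)] $\delta\rank p_j(x)\geq d_j(x)/2$ for every $x\in Y_j$ with $p_j(x)\neq0$.
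\end{enumerate}

Let $x\in Y_j$. If $p_j(x)=0$, then $a_j(x)=0$. Otherwise $y\mapsto\Tr(y(x))/\rank p_j(x)$ is a tracial state on $B_j$, and (\ref{ranktrace}), (b) and (a) give
\begin{align*}
\rank(a_j(x)-2\epsilon)_++\frac{d_j(x)}{2}&\leq\Tr f_\epsilon(a_j(x))+\delta\rank p_j(x)\\
&<\Tr f_\delta(b_j(x))\leq\rank(b_j(x)-\delta)_+.
\end{align*}
Theorem \ref{rshcomp} now shows that $(a_j-2\epsilon)_+\precsim(b_j-\delta)_+$ in $A_j$. Mapping into $A$ and applying Proposition \ref{basics} (ii) twice, we get
\[
(a-3\epsilon)_+\precsim(a'-2\epsilon)_+\precsim(b'-\delta)_+\precsim b.
\]
As $\epsilon$ was arbitrary, $a\precsim b$.
\end{proof}

By a theorem of Q.~Lin and Phillips (see \cite[Theorem 1.2]{To2}), the crossed product by a minimal diffeomorphism of a compact connected smooth manifold of positive dimension is a unital simple direct limit of RSH algebras with slow dimension growth. Theorem \ref{master} thus gives strict comparison for these crossed products, as in \cite{To2}.

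\begin{thebibliography}{99}

\bibitem{Ba} H. Bass, \emph{K-theory and stable algebra}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{22} (1964), 5--60.

\bibitem{Bl} B. Blackadar, \emph{Comparison theory for simple C$^*$-algebras}, in: Operator algebras and applications, Vol.~1, London Math. Soc. Lecture Note Ser. \textbf{135}, Cambridge Univ. Press, 1988, 21--54.

\bibitem{BRTTW} B. Blackadar, L. Robert, A. P. Tikuisis, A. S. Toms and W. Winter, \emph{An algebraic approach to the radius of comparison}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3657--3674.

\bibitem{P1} N. C. Phillips, \emph{Recursive subhomogeneous algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4595--4623.

\bibitem{P2} N. C. Phillips, \emph{Cancellation and stable rank for direct limits of recursive subhomogeneous algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4625--4652.

\bibitem{Ri} M. A. Rieffel, \emph{Dimension and stable rank in the K-theory of C$^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

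\bibitem{RT} L. Robert and A. Tikuisis, \emph{Hilbert C$^*$-modules over a commutative C$^*$-algebra}, Proc. London Math. Soc. (3) \textbf{102} (2011), 229--256.

\bibitem{R1} M. R{\o}rdam, \emph{On the structure of simple C$^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{R2} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal{Z}$-absorbing C$^*$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{RW} M. R{\o}rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem{Th1} H. Thiel, \emph{The generator rank of subhomogeneous C$^*$-algebras}, arXiv:2006.03624.

\bibitem{Th2} H. Thiel, \emph{Ranks of operators and pureness of C$^*$-algebras}, arXiv:2610.06761.

\bibitem{To1} A. S. Toms, \emph{Stability in the Cuntz semigroup of a commutative C$^*$-algebra}, Proc. London Math. Soc. (3) \textbf{96} (2008), 1--25.

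\bibitem{To2} A. S. Toms, \emph{Comparison theory and smooth minimal C$^*$-dynamics}, Comm. Math. Phys. \textbf{289} (2009), 401--433; arXiv:0805.1688.

\bibitem{To3} A. S. Toms, \emph{K-theoretic rigidity and slow dimension growth}, Invent. Math. \textbf{183} (2011), 225--244.

\bibitem{V} J. Villadsen, \emph{Simple C$^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

\bibitem{W1} W. Winter, \emph{Decomposition rank and $\mathcal{Z}$-stability}, Invent. Math. \textbf{179} (2010), 229--301.

\bibitem{W2} W. Winter, \emph{Nuclear dimension and $\mathcal{Z}$-stability of pure C$^*$-algebras}, Invent. Math. \textbf{187} (2012), 259--342.

\end{thebibliography}

\end{document}
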